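\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\N{\mathbb N}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Small growth and bounded Fatou components]{An elementary proof that
functions of small growth have only bounded Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract.} Rippon and Stallard proved that all the Fatou components of a
transcendental entire function are bounded if
$\log\log M(r)<\log r/\log^p r$ for large $r$, where $\log^p$ is any iterate
of the logarithm. We give a short self-contained proof of this theorem. The
minimum modulus estimate that it requires is obtained by applying the maximum
principle to a single polynomial, with no use of canonical products, Cartan's
lemma or harmonic measure.

\section{Introduction}

Throughout, $f$ is a transcendental entire function, $f^n$ is its $n$th
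iterate, and
\[
 M(r)=M(r,f)=\max_{|z|=r}|f(z)|,\qquad m(r)=m(r,f)=\min_{|z|=r}|f(z)|.
\]
The {\it Fatou set} $F(f)$ is the largest open set in which the iterates form
a normal family; see \cite{Berg} for background. We write $\log^p$ and
$\exp^p$ for the $p$th iterates of $\log$ and $\exp$.

Baker \cite{B81} asked whether every component of $F(f)$ is bounded when $f$
has small growth. For functions of order less than $1/2$ the question is still
open; see \cite{BC}. Baker gave a positive answer when
$\log M(r)=O((\log r)^q)$ with $q<3$, and Stallard \cite{S} weakened this
hypothesis. Rippon and Stallard \cite[Theorem~4]{RS09} then showed that it is
enough to have, for some $p\in\N$ and $R>0$,
\begin{equation}\label{growth}
 \log\log M(r)<\frac{\log r}{\log^p r},\quad\mbox{for } r>R.
\end{equation}
Closely related results are due to Hinkkanen and Miles \cite{HM}. Our purpose
is to give a simpler proof of the theorem of Rippon and Stallard, which is
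Theorem~\ref{main} below.

Most of the work in \cite{RS09} goes into a $\cos\pi\rho$ theorem, proved by
means of Hadamard's factorization, Cartan's lemma and estimates for four
integrals of the zero counting function. The simplest earlier proof known to
us is obtained from a later paper \cite{RS13} of the same authors. There a
local $\cos\pi\rho$ theorem is derived from a harmonic measure estimate of
Beurling \cite[p.~96]{Beu}, and is combined with results from \cite{RS12} on
the fast escaping set. To reach \eqref{growth} one then adds the counting
argument of \cite[Section~5]{RS09}.

The proof given here quotes only textbook facts: Cauchy's estimates, the
maximum principle, the three circles theorem and Harnack's inequality. Its main
point is that, in the disc $|z|\le s/3$, the function $f$ differs by less
than~$1$ from a polynomial of degree about $\log M(s)$, and that for a
polynomial the necessary estimate takes only a few lines. In Section~2 this
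leads to the following result, which is a variant of
\cite[Theorem~2.1]{RS13}.

\begin{theorem}\label{minmod}
For each transcendental entire function $f$ there is a number $r_0>0$ with the
following property. If $r_0\le r<s$ and
\begin{equation}\label{gap}
 50(\log M(s))^2\le s/r,
\end{equation}
then $m(t)>M(r)$ for some $t\in(r,s)$.
\end{theorem}

{\it Remark.} The exponent $2$ in \eqref{gap} cannot be lowered, since
$f(z)=\cos\sqrt z$ has $\log M(s)<\sqrt s$ and $m(t)\le1$ for all $s,t>0$.

\medskip

In Section~3 we pass directly from Theorem~\ref{minmod} to the Fatou set.

\begin{theorem}\label{sum}
Suppose that $f$ is a transcendental entire function and that the positive
numbers $R_n$ satisfy $R_{n+1}=M(R_n)$ and $R_n\to\infty$. For large $n$, put
\begin{equation}\label{epsn}
 \epsilon_n=\max_{R_n\le r\le R_{n+1}}\frac{\log\log M(r)}{\log r}.
\end{equation}
If $\sum\epsilon_n$ converges, then every component of $F(f)$ is bounded.
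\end{theorem}

This contains \cite[Theorem~3]{RS09}, where $\sum\sqrt{\epsilon_n}$ is assumed
to converge. The removal of the square root was announced in \cite{RS09} and
carried out in \cite[Theorem~1.1]{RS13}.

In Section~4 we deduce the main result. Here the counting argument of
\cite{RS09} is replaced by a simple alternative: either $\epsilon_n$ is
geometrically small, or $\sqrt{\log R_n}$ is exponentiated within two steps.

\begin{theorem}\label{main}
If a transcendental entire function $f$ satisfies \eqref{growth} for some
$p\in\N$ and $R>0$, then every component of $F(f)$ is bounded.
\end{theorem}

Several of the ideas used below are old. Moving zeros onto a ray is the
classical device of minimum modulus theory (see \cite[Chapter~8]{T}), and the
substitution $w+1/w$ in Lemma~\ref{poly} is Bernstein's method \cite{Bern} for
inequalities of Chebyshev type. Truncation of the Taylor series is also a
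familiar tool, but we have not seen these three combined to prove a result
like Theorem~\ref{minmod}. In Section~3, the plan of stretching a curve until
a distortion estimate fails is due to Baker \cite{B81} (see also
\cite[Lemma~2.7]{S}), and the idea of allowing a summable loss in the exponents
comes from Hinkkanen \cite{H} and from \cite[Section~2]{RS09}.

\section{A minimum modulus estimate}

We begin with some well-known properties of $M(r)$; compare
\cite[Lemma~2.2]{RS09}. Since $f$ is not a polynomial, Cauchy's estimates give
\begin{equation}\label{lambda}
 \lambda(r):=\frac{\log M(r)}{\log r}\to\infty\quad\mbox{as } r\to\infty.
\end{equation}

\begin{lemma}\label{convex}
There exists $r_0>e$ such that, for $r\ge r_0$ and $c\ge1$,
\[
 M(r)\ge r^4,\qquad M(2r)\ge16M(r)\qquad\mbox{and}\qquad M(r^c)\ge M(r)^c.
\]
\end{lemma}

\begin{proof}
Choose $r_0>e$ so that $\lambda(r)\ge\max\{4,\lambda(e)\}$ for $r\ge r_0$, and
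fix such an $r$. By the three circles theorem, $\log M(e^x)-\lambda(r)x$ is a
convex function of $x$. It is at most $0$ at $x=1$ and vanishes at $x=\log r$,
so it is non-negative for $x\ge\log r$. Thus $M(s)\ge s^{\lambda(r)}$ for
$s\ge r$. Now take $s=r$, $2r$ and $r^c$.
\end{proof}

The next lemma is the key step. It takes the place of Cartan's lemma in
\cite{RS09} and of Beurling's estimate in \cite{RS13}.

\begin{lemma}\label{poly}
Let $P$ be a polynomial of degree at most $N$, where $N\ge1$, and let $x>0$.
Then there exists $t\in[0,4N(N+1)x]$ such that
\[
 m(t,P)\ge M(x,P)/e.
\]
\end{lemma}

\begin{proof}
Write $P(z)=a\prod_j(z-z_j)$ and put $Q(z)=|a|\prod_j(z+|z_j|)$. By the
triangle inequality,
\[
 M(x,P)\le Q(x)\qquad\mbox{and}\qquad |Q(-t)|\le m(t,P),\quad\mbox{for } t\ge0.
\]
Since $Q$ has degree at most $N$, the function
\[
 H(w)=w^N\,Q\big(N(N+1)x\,(w+w^{-1}-2)\big)
\]
is a polynomial, and
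\[
 H\Big(\frac N{N+1}\Big)=\Big(\frac N{N+1}\Big)^NQ(x)\ge\frac{M(x,P)}e.
\]
By the maximum principle, $|H(w)|\ge M(x,P)/e$ for some $w$ with $|w|=1$. For
this $w$ we have $w+w^{-1}-2\in[-4,0]$, so $|H(w)|=|Q(-t)|\le m(t,P)$ for some
$t\in[0,4N(N+1)x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minmod}]
Take $r_0$ from Lemma~\ref{convex}. Put $L=\log M(s)$, so that $L>4$, and let
$N=\lceil L\rceil$. Then $N(N+1)\le(L+1)(L+2)\le2L^2$ and so, by \eqref{gap},
\begin{equation}\label{inside}
 2r<8N(N+1)r\le16L^2r<s/3.
\end{equation}
Let $P$ be the sum of the terms of degree at most $N$ in the Taylor series
of $f$ about $0$. By Cauchy's estimates,
\begin{equation}\label{taylor}
 |f(z)-P(z)|\le M(s)\sum_{k>N}3^{-k}=\tfrac12e^L3^{-N}<1,
 \quad\mbox{for } |z|\le s/3.
\end{equation}
Let $t$ be given by Lemma~\ref{poly} with $x=2r$. By \eqref{inside}, both $t$
and $2r$ are less than $s/3$. Hence, by \eqref{taylor} and Lemma~\ref{convex},
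\[
 m(t)\ge m(t,P)-1\ge\frac{M(2r)-1}e-1\ge\frac{16M(r)-1}3-1>M(r).
\]
Finally, $t>r$ because $M(t)\ge m(t)>M(r)$.
\end{proof}

\section{Proof of Theorem~\ref{sum}}

Suppose that $F(f)$ has an unbounded component $U$, and fix $z_0\in U$. After
discarding finitely many of the $R_n$ and renumbering, we may assume that
\[
 R_1\ge\max\{r_0,|z_0|\},\qquad\log M(R_1)\ge50\qquad\mbox{and}\qquad
 \sum_{n=1}^\infty\epsilon_n\le\frac16,
\]
where $r_0$ is as in Section~2. All the $\epsilon_n$ are then positive. Put
\[
 c_n=1+6\sum_{k=n}^\infty\epsilon_k,\quad\mbox{so that}\quad
 1<c_{n+1}<c_n\le2.
\]
For $n\in\N$, the numbers $r=R_n^{c_{n+1}}$ and $s=R_n^{c_n}$ satisfy
$R_n<r<s\le R_n^2<R_{n+1}$. So, by \eqref{epsn},
\[
 50(\log M(s))^2\le(\log M(s))^3\le s^{3\epsilon_n}\le R_n^{6\epsilon_n}=s/r.
\]
Theorem~\ref{minmod} and Lemma~\ref{convex} therefore provide radii
$t_n\in(R_n,R_n^{c_n})$ such that
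\begin{equation}\label{chain}
 m(t_n)>M(R_n^{c_{n+1}})\ge R_{n+1}^{c_{n+1}}>t_{n+1},\quad\mbox{for } n\in\N.
\end{equation}

Let $\gamma$ be a path in $U$ from $z_0$ to a point of modulus at least $t_2$.
We claim that
\begin{equation}\label{stretch}
 |f^n(z_0)|\le R_{n+1}\qquad\mbox{and}\qquad\max_\gamma|f^n|\ge t_{n+2},
 \quad\mbox{for } n\ge0.
\end{equation}
This is true for $n=0$. If it is true for some $n$, then
$|f^{n+1}(z_0)|\le M(R_{n+1})=R_{n+2}$. Also, since $R_{n+1}<t_{n+2}$, the path
$f^n(\gamma)$ meets the circle $|z|=t_{n+2}$, so
$\max_\gamma|f^{n+1}|\ge m(t_{n+2})>t_{n+3}$. This proves \eqref{stretch}.

By normality, a subsequence of $(f^n)$ converges locally uniformly in $U$,
either to a holomorphic function or to $\infty$. As $t_n\to\infty$, it follows
from \eqref{stretch} that the limit is $\infty$. Choose a domain
$V\supset\gamma$ whose closure is a compact subset of $U$. For all large $n$ in
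the subsequence, $\log|f^n|$ is positive and harmonic in $V$. For these $n$,
Harnack's inequality and \eqref{stretch} give
\[
 \log M(R_{n+1})=\log R_{n+2}<\max_\gamma\log|f^n|\le C\log|f^n(z_0)|
 \le C\log R_{n+1},
\]
where $C$ depends only on $\gamma$ and $V$. This contradicts \eqref{lambda},
and Theorem~\ref{sum} follows. \qed

\section{The growth condition}

It remains to show that \eqref{growth} makes the series $\sum\epsilon_n$
converge.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $R_1>\max\{r_0,R,\exp^p(1)\}$, put $R_{n+1}=M(R_n)$ and define
$\epsilon_n$ by \eqref{epsn}. By \eqref{growth},
\begin{equation}\label{bound}
 0<\epsilon_n\le1/\log^pR_n,\quad\mbox{for } n\in\N.
\end{equation}
Put $v_n=\sqrt{\log R_n}$. Then $v_1>1$ and, by Lemma~\ref{convex},
$v_{n+1}\ge2v_n$. Hence $R_n\to\infty$, and the terms with
$\epsilon_n\le2/v_n$ have a finite sum.

Let $n_0<n_1<\cdots$ be the indices for which $\epsilon_n>2/v_n$. We may assume
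that there are infinitely many. If $n$ is one of them and the maximum in
\eqref{epsn} is attained at $r$, then
\[
 2\log v_{n+2}=\log\log M(R_{n+1})\ge\log\log M(r)=\epsilon_n\log r
 \ge\epsilon_nv_n^2>2v_n;
\]
that is, $v_{n+2}>\exp(v_n)$. Since $n_{2k+2}\ge n_{2k}+2$, induction gives
$v_{n_{2k}}\ge\exp^k(1)$, and so
\[
 R_{n_{2k+1}}>R_{n_{2k}}>v_{n_{2k}}\ge\exp^k(1),\quad\mbox{for } k\ge0.
\]
Thus, by \eqref{bound} and the inequality $e^x\ge2x$,
\[
 \epsilon_{n_{2k}}+\epsilon_{n_{2k+1}}\le\frac2{\exp^{k-p}(1)}
 \le\frac2{2^{k-p}},\quad\mbox{for } k\ge p.
\]
Therefore $\sum\epsilon_n$ converges, and Theorem~\ref{sum} completes the
proof.
\end{proof}

{\it Remark.} The same proof applies if $1/\log^pr$ is replaced in
\eqref{growth} by any positive non-increasing function $\eta(r)$ for which
$\sum_k\eta(\exp^k(1))$ converges. An example is $\eta(r)=(\log^*r)^{-2}$,
where $\log^*r$ is the least $k$ such that $\log^kr\le1$. This function tends
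to $0$ more slowly than $1/\log^pr$ for every $p$.

\end{document}
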